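# Time-Uniform Probabilistic Bounds of Scenario Programs and the Exact Price of Optional Stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Risk certificates for scenario programs are usually stated for a sample size fixed in advance, whereas a designer tends to add data and validate until the certificate is acceptable. We determine what this freedom costs. For convex programs in any dimension, we give an explicit series that equals the worst-case failure probability under any schedule of inspections, up to a factor that tends to one at high confidence. Continuous inspection raises the second-order term of the scaled risk from order $\sqrt d$ to $\sqrt{2d\log d}$. We also derive an a posteriori bound that holds simultaneously for all design and validation sample sizes, without convexity or non-degeneracy. Its design-only version cannot be improved in the high-confidence, small-risk limit, even if the complexity is known beforehand. It yields a sequential design that reaches a prescribed risk with the optimal second-order sample size among schedules inspected after every scenario. Finally, a random split into design and validation data gives a bound that is valid conditionally on the solution and its complexity.

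## I. Introduction

In many design problems, uncertainty is known only through observations. The scenario approach enforces one constraint per observation and asks how often the resulting solution will fail on new data [1]. For a convex program with $d$ variables and a fixed number of scenarios, the answer is exact: the worst-case risk has a Beta distribution [2], [3].

Smaller bounds are available once the program has been solved. Wait-and-judge theory bounds the risk through the observed complexity of the solution [4], [5]. It now covers degenerate and non-convex problems [6], [7], and its bound has recently been shown to be tight [8]. Shang and You [9] combined the complexity with the outcome of a validation test. They pointed out that their guarantee permits a single round of design and validation, and they proposed two questions. Can a prescribed risk be reached by choosing the two sample sizes in a repetitive scheme? Can the guarantee be made conditional?

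Existing sequential methods avoid the first difficulty by drawing fresh data [10]–[12] or by dividing the confidence among the rounds. The closest work is the incremental scheme of Garatti, Carè and Campi [13]. It reuses data, fixes the target risk in advance, and divides the confidence among $d+1$ predetermined rounds. To our knowledge, the true cost of repeated inspection has not been determined. For the second question, it is known that at a fixed sample size the complexity alone gives no nontrivial conditional guarantee [14], [15].

In this article we establish a sequential counterpart of the exact theorem of [2]. Suppose that a convex program in $\mathbb R^d$ is solved at every $N\ge N_0$, and that its risk is declared to be at most $\epsilon_N$, with $\epsilon_N$ non-increasing. We prove that the worst-case probability of ever being wrong is at most

$$
\Sigma=\sum_{N\ge N_0}\frac{d}{N+1}\sum_{i=0}^{d}\binom{N+1}{i}\epsilon_N^i(1-\epsilon_N)^{N+1-i},
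$$

and that it equals $(1-o(1))\Sigma$ as $\Sigma\to0$, uniformly in $d$ and in the sequence. The same result holds for arbitrary inspection times. The lower bound is the main difficulty. It requires convex programs whose risk nearly forgets its past after a few changes of the solution. We then show that an a posteriori bound attains this limit without knowing $d$. That bound also allows unlimited validation, which answers the first question of [9]. Randomizing the split answers the second, for conditioning on the solution and its complexity.

Several ingredients have precedents. The mixture over sample sizes follows [4], [6], [9], and time-uniform bounds for a fixed parameter are classical [16]. Counting all solutions that ever appear is in the spirit of randomized incremental constructions [17]. For $d=1$, our series is a quantitative form of the criteria for sample minima in [18], [19]. Lemma 2 is a two-bias discrete relative of the restricted hypercontractivity in [20].

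Section II collects the background. Section III contains the results and their proofs. Section IV works out several inspection policies, and Section V concludes.

*Notations and Definitions.* We write $[n]=\{1,\dots,n\}$ and

$$
b_N(v;k)=\binom Nk v^k(1-v)^{N-k},\qquad B_N(v;k)=\sum_{i=0}^k b_N(v;i),
$$

with $b_N(v;k)=0$ for $k>N$. Considering the time of the $(k+1)$-th success in Bernoulli trials gives, for $v>0$,

$$
B_N(v;k)=\sum_{n\ge N}v\,b_n(v;k),\qquad B_{N+1}(v;k)\ge(1-v)B_N(v;k). \tag{1}
$$

The letter $C$ denotes absolute constants, and $\lambda(\beta)=1+C/\sqrt{\log(1/\beta)}$.

## II. Preliminaries

### A. Scenario Programs

Let $\delta^{(1)},\delta^{(2)},\dots$ be independent scenarios with a common unknown distribution. For a finite index set $I$, consider

$$
\min_{x\in\mathcal X}J(x)\quad\text{s.t.}\quad f(x,\delta^{(i)})\le0,\ \ i\in I. \tag{2}
$$

**Assumption 1 (Feasibility and Uniqueness).** For every finite sample, including the empty one, (2) has a unique solution $x(I)$.

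This assumption and the customary measurability conditions are in force throughout. The *risk* of $x$ is $V(x)=\mathbb P\{f(x,\delta)>0\}$. We put $x_N^*=x([N])$ and $V_N=V(x_N^*)$.

**Definition 1 (Complexity, [7]).** A *support list* at time $N$ is a set $I\subseteq[N]$ with $x(I)=x_N^*$. The *complexity* $s_N$ is the smallest size of a support list.

A *support constraint* is a scenario whose removal changes the solution. A program is *non-degenerate* if its support constraints almost surely form a support list. It is *convex in $\mathbb R^d$* if $\mathcal X\subseteq\mathbb R^d$ is closed and convex and $J$ and $f(\cdot,\delta)$ are convex. In that case $s_N\le d$ [1].

### B. Confidence Bounds at a Fixed Sample Size

**Theorem 1 ([2], [3]).** For a convex program in $\mathbb R^d$ and $N\ge d$,
$$\mathbb P\{V_N>\epsilon\}\le B_N(\epsilon;d-1).$$

The right-hand side is the tail of the $\mathrm{Beta}(d,N-d+1)$ distribution, whose density is $(d/v)\,b_N(v;d)$. The original statement in [2] also requires feasible sets with nonempty interior. All programs constructed below have this property.

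Let $r_{N,M}$ be the number of scenarios among $\delta^{(N+1)},\dots,\delta^{(N+M)}$ that $x_N^*$ violates. The Clopper–Pearson bound [21] for $j$ failures in $T$ trials is denoted by $\mathrm{CP}_T(j)$. It is the root $v$ of $B_T(v;j)=\beta$ if $j<T$, and it equals $1$ if $j=T$.

## III. Main Results

### A. A Posteriori Bounds Valid for All Sample Sizes

No convexity or non-degeneracy is assumed in this subsection or the next.

For the proofs, give each scenario an independent uniform label. Let $I_N$ be the support list of minimum size that has the smallest sum of labels. For a list $z$ of $k$ labelled scenarios, let $v=v(z)$ be the risk of its solution. For $m\ge k$, put

$$
g_m(z)=\mathbb P\{I_m=[k]\mid\text{the first $k$ labelled scenarios are } z\}.
$$

When $v<1$, also put $h_m(z)=g_m(z)/(1-v)^{m-k}$. This is the probability of the same event, given in addition that the solution for $z$ satisfies the other $m-k$ scenarios.

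**Lemma 1.**

(i) If $I_N=I$ and $I\subseteq[n]\subseteq[N]$, then $I_n=I$.

(ii) $g_{m+1}\le(1-v)g_m$, so $h_m$ is non-increasing in $m$.

(iii) For each $m$, $\sum_{k=0}^m\binom mk\mathbb E\,g_m=1$, where the $k$-th expectation is over lists of length $k$.

*Proof.* In (i), $x_N^*$ is feasible for $[n]$ and optimal for its relaxation $I$, so $x_n^*=x_N^*$. Every support list at time $n$ is therefore one at time $N$, and $I$ is still the selected list. If $I_{m+1}=[k]$, then $I_m=[k]$ and the last scenario is satisfied, which gives (ii). Statement (iii) follows from exchangeability. ∎

Fix $\beta\in(0,1)$ and two probability vectors $(a_m)_{m\ge0}$ and $(\pi_l)_{l\ge0}$. Define

$$
w_N(v;k)=\sum_{m\le N}a_m\,b_m(v;k),
$$

$$
\epsilon_{N,M}(k,l)=\sup\{v\in(0,1):\ B_{N+M}(v;k+l)>\beta\,\pi_l\,w_N(v;k)\}. \tag{3}
$$

Thus support scenarios and validation failures are added together in a binomial test.

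**Theorem 2.** For every scenario program and every distribution,

$$
\mathbb P\{V_N>\epsilon_{N,M}(s_N,r_{N,M})\ \text{for some } N,M\ge0\}\le\beta .
$$

*Proof.* No error occurs when $V_N=0$. If $V_N=1$, then almost surely $s_N=N$ by Lemma 1(ii) and $r_{N,M}=M$, so the bound equals $1$. It remains to treat risks in $(0,1)$.

Fix $k$ and a list $z$ with $v\in(0,1)$. For a binary sequence with partial sums $c_T$, let $\nu$ be the least $N$ such that $c_N=k$ and

$$
B_T(v;c_T)\le\beta\,\pi_{c_T-k}\,w_N(v;k)\quad\text{for some }T\ge N.
$$

If there is no such $N$, set $\nu=\infty$ and $h_\nu=0$.

First let the sequence consist of independent Bernoulli$(v)$ variables, with law $\mathbb P_v$. Fix $n$, and let $t_l$ be the least $T$ with $B_T(v;k+l)\le\beta\pi_lw_n(v;k)$, omitting those $l$ for which none exists. Since $w_N$ is non-decreasing in $N$, the event $\nu\le n$ implies $c_{t_l}\le k+l$ for some $l$. Hence

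$$
\mathbb P_v\{\nu\le n\}\le\sum_l B_{t_l}(v;k+l)\le\beta\,w_n(v;k).
$$

By Lemma 1(ii), each level set $\{m\ge k:h_m>t\}$ is an initial segment. Applying the last inequality to these segments and integrating over $t$ gives

$$
\mathbb E_v h_\nu\le\beta\sum_{m\ge k}a_mh_m\,b_m(v;k)=\beta\,v^k\sum_{m\ge k}a_m\binom mk g_m. \tag{4}
$$

Now fix a set $I$ of $k$ indices, and condition on its labelled scenarios being $z$. Give index $i$ the bit $1$ if $i\in I$ or if $\delta^{(i)}$ is violated by $x(I)$. These bits have the law $\mathbb P_v$ conditioned on having ones on $I$, an event of probability $v^k$.

Let $A_I$ be the event that the bound fails at some $(N,M)$ with $I_N=I$. On $A_I$, the first $k$ ones occupy $I$, and $c_{N+M}=k+r_{N,M}$. Hence $\nu\le N$, and $I_\nu=I$ by Lemma 1(i). Given $z$ and any bit sequence whose first $k$ ones occupy $I$, the event $I_\nu=I$ has probability $h_\nu$. Therefore

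$$
\mathbb P(A_I\mid z)\le v^{-k}\,\mathbb E_v\big[h_\nu\,\mathbf 1\{\text{the first $k$ ones occupy }I\}\big].
$$

The law of $z$ is the same for all $I$ of size $k$. Summing over $I$, using (4), and then summing over $k$, we bound the failure probability by $\beta\sum_ma_m\sum_k\binom mk\mathbb E g_m=\beta$. ∎

*Remark 1.* The pair $(N,M)$ may be chosen after seeing the data. Validation may be repeated indefinitely, and validation scenarios may later be moved into the design set. In particular, stopping as soon as (3) falls below a prescribed $\epsilon$ returns a solution of risk above $\epsilon$ with probability at most $\beta$.

Without validation, take $\pi_0=1$ and write $\epsilon_N(k)=\epsilon_{N,0}(k,0)$. For $k\le N$,

$$
\frac{B_N(v;k)}{b_N(v;k)}=\sum_{j=0}^k\prod_{t=0}^{j-1}\frac{(k-t)(1-v)}{(N-k+t+1)v},
\qquad
\frac{w_N(v;k)}{b_N(v;k)}=\sum_{m\le N}a_m\frac{\binom mk}{\binom Nk}(1-v)^{m-N}.
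$$

Hence $B_N/w_N$ is non-increasing in $v$ and non-decreasing in $k$. It is clearly non-increasing in $N$. So $\epsilon_N(k)$ can be found by bisection, is non-increasing in $N$, and is non-decreasing in $k$. Any upper bound on $s_N$ may be used in its place.

*Remark 2.* The fixed-sample bound of [6], [7] solves $b_N=\beta w_N$ with uniform weights on $m<N$. Ours solves $B_N=\beta w_N$. Replacing the binomial mass by the binomial tail makes the statement valid at all times.

### B. Conditional Validity Under a Random Split

**Theorem 3.** Given $T$ scenarios, draw $N$ uniformly from $\{0,\dots,T\}$, independently of them. Design with the first $N$ scenarios and validate on the rest. Then, almost surely,

$$
\mathbb P\{V_N>\mathrm{CP}_{T+1}(s_N+r_{N,T-N}+1)\mid x_N^*,\,s_N\}\le\beta .
$$

*Proof.* Condition on $s_N=k$ and on the list $z$ indexed by $I_N$, which determines $x_N^*$. The cases $v=0$ and $v=1$ are handled as in Theorem 2, so let $0<v<1$. By exchangeability,

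$$
\mathbb P\{N=m\mid k,z\}\ \propto\ \binom mk g_m(z)\ \propto\ h_m(z)\,b_m(v;k),\qquad k\le m\le T.
$$

Given also $N=m$, the validation count is binomial with parameters $T-m$ and $v$. Let $e_m$ be the resulting conditional failure probability. It is non-decreasing in $m$.

For comparison, let $K$ count the successes in $T+1$ Bernoulli$(v)$ trials. The $(k+1)$-th success occurs at trial $m+1$ with probability $v\,b_m(v;k)$, and then $T-m$ trials remain. Thus the average of $e_m$ with weights proportional to $b_m(v;k)$ equals

$$
\mathbb P\{v>\mathrm{CP}_{T+1}(K)\mid K\ge k+1\}.
$$

The event $v>\mathrm{CP}_{T+1}(K)$ is a lower tail of $K$ of probability at most $\beta$. Conditioning on $K\ge k+1$ cannot increase its probability. Multiplying the weights by the non-increasing sequence $h_m$ cannot increase the average of the non-decreasing sequence $e_m$. ∎

*Remark 3.* The bound uses all $T$ scenarios as if they were test data. It averages over the split point, so it is consistent with the impossibility results at fixed $N$ in [14], [15]. One cannot condition on the validation count as well: even for a fixed decision, that would reduce the failure probability to $0$ or $1$.

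### C. Fundamental Limits

We first study a random model that is refreshed whenever a new scenario matters. We then realize it by convex programs.

For every finite list $\mathbf i$ of distinct indices and every $i\notin\mathbf i$, let $\xi_{\mathbf i}(i)$ be an independent uniform score on $[0,1]$. At time $n$, order $[n]$ greedily. The index $i_j$ maximizes $\xi_{(i_1,\dots,i_{j-1})}(i)$ among the remaining $i\le n$, and the maximum is called $y_j$. Give $i_j$ the *position*

$$
U_n(i_j)=1-y_1\cdots y_j .
$$

Let $K_n(t)$ be the number of positions not exceeding $t$. Let $U_{n,(d)}$ be the $d$-th smallest position, with the value $1$ if $n<d$. We use two facts.

**(F1)** The positions at time $n$ are independent and uniform. Indeed, the order is a uniform permutation, independent of the $y_j$, and the $y_j$ are independent maxima of $n-j+1$ uniforms. This is the standard representation of uniform order statistics.

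**(F2)** Fix $n<n'$. For $n<i\le n'$, let $u_i$ be the position that $i$ would receive if it were the only index added to $[n]$. The $u_i$ are independent uniforms, independent of all scores involving only $[n]$. Let $\omega=u_\iota$ be their minimum. At time $n'$, the old positions below $\omega$ are unchanged, and $\iota$ has position $\omega$. Given the old positions and the $u_i$, all other positions are independent and uniform on $(\omega,1)$.

To verify (F2), put $y_{n+1}=0$. If $i$ first beats the old maximum at level $j$, then $u_i=1-y_1\cdots y_{j-1}\xi_{(i_1,\dots,i_{j-1})}(i)$. For $t$ between the $(j-1)$-th and $j$-th old positions,

$$
\mathbb P\{u_i>t\mid\text{old scores}\}=y_1\cdots y_{j-1}\cdot\frac{1-t}{y_1\cdots y_{j-1}}=1-t .
$$

The order at time $n'$ follows the old order until it selects $\iota$. All subsequent lists contain $\iota$, so their scores have not been used, and (F1) applies to them.

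**Lemma 2.** Let $0<\omega\le\epsilon'\le\epsilon<1$ and $\gamma=\omega/\sqrt{\epsilon\epsilon'}$. Let $(X_i,X_i')$, $i\le n$, be independent pairs of bits with means $\epsilon,\epsilon'$ and covariance $\omega(1-\epsilon)(1-\epsilon')/(1-\omega)$. For coordinatewise non-increasing $F,G:\{0,1\}^n\to[0,1]$,

$$
\mathbb E[F(X)G(X')]\le\big(\mathbb EF(X)\,\mathbb EG(X')\big)^{1/(1+\gamma)} .
$$

*Proof.* Put $r=1+\gamma\le2$. Since $F^r\le F$ and $G^r\le G$, it suffices to prove $\mathbb E[FG]\le\|F\|_r\|G\|_r$ for nonnegative non-increasing functions. Taking the norm in some coordinates preserves monotonicity in the others. By induction, it therefore suffices to treat $n=1$.

After scaling, $F=1-cX$ and $G=1-c'X'$ with $c,c'\in[0,1]$. Their means satisfy $\mu\ge1-\epsilon$ and $\mu'\ge1-\epsilon'$. The second derivative of $t^r$ is at least $r\gamma$ on $(0,1]$, so

$$
\mathbb EF^r\ge\mu^r+\tfrac12r\gamma c^2\epsilon(1-\epsilon).
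$$

Convexity of $t^{2/r}$ then gives $\|F\|_r^2\ge\mu^2+\gamma c^2\epsilon(1-\epsilon)^{2-\gamma}$. The same holds for $G$. By Cauchy–Schwarz,

$$
\|F\|_r\|G\|_r\ge\mu\mu'+cc'\omega\,[(1-\epsilon)(1-\epsilon')]^{1-\gamma/2}.
$$

Finally, $[(1-\epsilon)(1-\epsilon')]^{\gamma/2}\le(1-\sqrt{\epsilon\epsilon'})^\gamma\le1-\omega$. So the right-hand side is at least $\mu\mu'+cc'\operatorname{Cov}(X,X')=\mathbb E[FG]$. ∎

In what follows, $n_1<n_2<\cdots$ is a finite or infinite sequence of inspection times, and $1>\epsilon_1\ge\epsilon_2\ge\dots>0$. Put

$$
\theta_j(v)=1-(1-v)^{n_{j+1}-n_j},
$$

with $n_{j+1}=\infty$ after a last inspection. This is the probability that a solution of risk $v$ is replaced by the time of the next inspection.

**Lemma 3.** Let $k_j$ be integers. If $\mathbb P\{K_{n_j}(\epsilon_j)\le k_j\text{ for some }j\}\le\beta\le1/10$, then

$$
\sum_j\theta_j(\epsilon_j)\,B_{n_j}(\epsilon_j;k_j)\le\lambda(\beta)\,\beta . \tag{5}
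$$

*Proof.* For $n_j\le n<n_{j+1}$, put $\bar\epsilon_n=\epsilon_j$. Let $E_n$ be the event that $K_n(\epsilon_j)\le k_j$ and that $U_n(i)>\epsilon_j$ for all $n_j<i\le n$. Its indicator is a non-increasing function of the bits $\mathbf 1\{U_n(i)\le\bar\epsilon_n\}$.

By (F2), $E_n$ implies $K_{n_j}(\epsilon_j)\le k_j$, so $\mathbb P(\bigcup_nE_n)\le\beta$. By (F1),

$$
p_n:=\mathbb P(E_n)=(1-\epsilon_j)^{n-n_j}B_{n_j}(\epsilon_j;k_j).
$$

Thus the left-hand side of (5) is $\sum_nq_n$, where $q_n=\bar\epsilon_np_n$. We apply the second moment method to

$$
Y_n=\mathbf 1_{E_n}\mathbf 1\{U_{n+1}(n+1)\le\bar\epsilon_n\},\qquad \mathbb EY_n=q_n .
$$

*A conditional bound.* Fix $n<n'$. Write $\epsilon,p,q$ for the quantities at time $n$ and $\epsilon',p',q'$ for those at time $n'$. Put $m=n'-n$, $\rho=\sqrt{\epsilon'/\epsilon}$ and $L=\log(1/\beta)$. In the notation of (F2),

$$
\mathbb EY_nY_{n'}=\epsilon'\,\mathbb P(E_n\cap E_{n'}\cap\{u_{n+1}\le\epsilon\}).
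$$

Condition on $u=(u_{n+1},\dots,u_{n'})$ with $u_{n+1}\le\epsilon$, and put $p'(u)=\mathbb P(E_{n'}\mid u)$. The two bits of each old index form a pair as in Lemma 2, with $\min\{\omega,\epsilon'\}$ in place of $\omega$. Indeed, both bits vanish with probability $(1-\epsilon)(1-\epsilon')/(1-\min\{\omega,\epsilon'\})$. The bits of the new indices are independent of these pairs and can be averaged out. Hence

$$
\mathbb P(E_n\cap E_{n'}\mid u)\le z^{1/(1+\gamma)},\qquad z=p\,p'(u)\le e^{-L},\qquad\gamma=\frac{\min\{\omega,\epsilon'\}}{\sqrt{\epsilon\epsilon'}}.
$$

If $z\ge e^{-1/\gamma}$, then $z^{1/(1+\gamma)}\le ez$. Otherwise $\log(1/z)\ge(L+1/\gamma)/2$, and

$$
z^{1/(1+\gamma)}\le\sqrt z\,e^{-(1-\gamma)(L+1/\gamma)/8}\le C\sqrt z\,\gamma^7e^{-L(1-\gamma)/8}.
$$

With $\alpha=\omega/\epsilon$, we have $\gamma\le\rho$ and $\gamma\le\sqrt\alpha$. In both cases, therefore,

$$
\mathbb P(E_n\cap E_{n'}\mid u)\le e\,p\,p'(u)+C\rho^3\alpha^2e^{-L(1-\alpha)/16}\sqrt{p\,p'(u)} . \tag{6}
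$$

*The first term of (6).* We claim that $\mathbb P(E_{n'}\cap\{u_{n+1}\le\epsilon\})\le2\epsilon p'$.

On $\{\iota\ne n+1\}$, condition on $(\omega,\iota)$. Then $u_{n+1}$ is uniform on $(\omega,1)$, while $p'(u)$ depends only on $(\omega,\iota)$. This part contributes at most $\epsilon p'$.

On $\{\iota=n+1\}$, we have $U_{n'}(n+1)=u_{n+1}\le\epsilon$. The event $E_{n'}$ is non-decreasing in the independent positions, so this part also contributes at most $\epsilon p'$.

The first term of (6) thus contributes at most $2e\,qq'$ to $\mathbb EY_nY_{n'}$.

*The second term of (6).* Replacing the position of $\iota$ by a uniform point of $(\omega,1)$ can only make $E_{n'}$ more likely. The resulting law is that of independent uniform positions, conditioned on the $m$ new ones exceeding $\omega$. Hence

$$
p'(u)\le p'(1-\omega)^{-m}.
$$

On the event $u_{n+1}\le\epsilon$, the density of $\omega$ is

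$$
(1-\omega)^{m-1}+(m-1)(\epsilon-\omega)(1-\omega)^{m-2}\le(1+m\epsilon)(1-\omega)^{m-1}.
$$

Also $\epsilon'\sqrt{pp'}=\rho\sqrt{qq'}$ and $(1-\omega)^{m/2-1}\le2(1-\alpha)^{-1/2}e^{-m\epsilon\alpha/2}$. The second term therefore contributes at most $C\rho^4\sqrt{qq'}\,\Phi(m,\epsilon)$, where

$$
\Phi(m,t)=t(1+mt)\int_0^1\frac{\alpha^2}{\sqrt{1-\alpha}}\,e^{-L(1-\alpha)/16}\,e^{-mt\alpha/2}\,d\alpha .
$$

Since $\rho^4\epsilon(1+m\epsilon)\le\epsilon'(1+m\epsilon')$, the quantity $\rho^4\Phi(m,\epsilon)$ is at most both $\Phi(m,\epsilon)$ and $\Phi(m,\epsilon')$. Consequently,

$$
\mathbb EY_nY_{n'}\le2e\,qq'+C\big(q\,\Phi(m,\epsilon)+q'\,\Phi(m,\epsilon')\big).
$$

*Summation.* For every $t>0$,

$$
\sum_{m\ge1}t(1+mt)e^{-mt\alpha/2}\le\frac2\alpha+\frac4{\alpha^2}\le\frac6{\alpha^2}.
$$

Hence $\sum_m\Phi(m,t)\le C/\sqrt L$, uniformly in $t$. Let $Y$ be any finite sum of the $Y_n$, and let $S=\mathbb EY>0$. Then $\mathbb EY^2\le S+2eS^2+CS/\sqrt L$, and so

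$$
\beta\ge\mathbb P\{Y>0\}\ge\frac{S^2}{\mathbb EY^2}\ge\frac{S}{1+2eS+C/\sqrt L}.
$$

As $2e\beta<0.55$, this gives $S\le\beta(1+C/\sqrt L)/(1-2e\beta)\le\lambda(\beta)\beta$. ∎

**Lemma 4.** Let $d,T\ge1$, $\eta\in(0,1]$ and $\tau>0$. There is a non-degenerate convex program in $\mathbb R^d$ with linear cost that can be coupled with the model above so that, with probability at least $1-\tau$, for all $n\le T$,

$$
s_n=\min\{d,K_n(\eta)\},\qquad\big|V_n-\min\{\eta,U_{n,(d)}\}\big|\le\tau .
$$

*Proof.* *Constraints.* Divide $(0,1)$ into $Q$ equal open cells. The *core* of a cell is the concentric closed interval of relative length $1-1/Q$. For each cell $c$, let $\chi_c:\mathbb R\to[0,1]$ be smooth, supported in $c$, and equal to $1$ on its core.

A scenario is a vector of independent uniforms $\delta_{\mathbf c}$, indexed by the words $\mathbf c=(c_1,\dots,c_{j-1})$ of cells with $1\le j\le d$. Say that $\mathbf c$ *masks* $\delta$ if $\delta_{(c_1,\dots,c_{i-1})}\in c_i$ for some $i<j$. Writing $y_{<j}=(y_1,\dots,y_{j-1})$, define

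$$
\psi_j(y_{<j},\delta)=\sum_{|\mathbf c|=j-1}\delta_{\mathbf c}\,\mathbf 1\{\mathbf c\text{ does not mask }\delta\}\prod_{i<j}\chi_{c_i}(y_i).
$$

We also need a *floor* $\phi_j$. If $\eta=1$, let $\phi_j=0$. Otherwise let $\phi_j$ be smooth and compactly supported, and equal to $(1-\eta)/(y_1\cdots y_{j-1})$ on $[1-\eta,1]^{j-1}$.

The domain is given by $y_j\ge\phi_j(y_{<j})$ for all $j$. Scenario $\delta$ imposes $y_j\ge\psi_j(y_{<j},\delta)$ for all $j$. For a given sample, define recursively

$$
y_j^*=\max\Big\{\phi_j(y^*_{<j}),\ \max_i\psi_j(y^*_{<j},\delta^{(i)})\Big\}. \tag{7}
$$

By induction, $y_j^*\le1$ and $y_1^*\cdots y_j^*\ge1-\eta$.

*Convexity.* Change coordinates by $x_j=\|x_{<j}\|^2+\sigma_jy_j$, with $\sigma_j>0$ chosen successively. This is a triangular diffeomorphism. Once $\sigma_1,\dots,\sigma_{j-1}$ are fixed, $\phi_j$ and $\psi_j$ are smooth functions of $x_{<j}$ whose Hessians are bounded uniformly in $x$ and $\delta$.

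For small $\sigma_j$, the functions $\|x_{<j}\|^2+\sigma_j\phi_j$ and $\|x_{<j}\|^2+\sigma_j\psi_j$ are therefore convex. Each constraint says that $x_j$ is at least one of these functions. Thus $\mathcal X$ is closed and convex, and we may take

$$
f(x,\delta)=\max_j\{\|x_{<j}\|^2+\sigma_j\psi_j-x_j\}.
$$

Every sampled feasible set has nonempty interior.

*Cost.* Let $x^*$ correspond to (7). At each level $j$, take a convex function that attains the maximum, and let $(G_{ji})_{i<j}$ be its gradient at $x^*_{<j}$. These gradients are bounded uniformly over all samples, because $y^*\in[0,1]^d$. By convexity, every feasible $x$ satisfies

$$
t_j:=x_j-x_j^*-\sum_{i<j}G_{ji}(x_i-x_i^*)\ge0.
$$

Take $J(x)=\sum_jR^{-j}x_j$, and define $\mu_j=R^{-j}+\sum_{i>j}\mu_iG_{ij}$ by backward recursion. For $R$ large, independently of the sample, induction gives $|\mu_j-R^{-j}|\le R^{-j}/2$. Since $J(x)-J(x^*)=\sum_j\mu_jt_j$, the point $x^*$ is the unique minimizer.

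*Support constraints.* Given the scenario coordinates at lower levels, each value of $\psi_j$ in (7) is either zero or a positive multiple of a fresh uniform. Almost surely, each maximum is thus attained either by the floor or strictly by one scenario. A scenario of the latter kind is a support constraint, as is seen at the first level where it attains the maximum. These scenarios determine (7). Hence the program is non-degenerate, and $s_n$ is their number.

*Coupling.* Associate a word $\mathbf c(\mathbf i)$ with each list of fewer than $d$ distinct indices in $[T]$. The empty list has the empty word. For $i\in[T]$ outside $\mathbf i$, put $\xi_{\mathbf i}(i)=\delta^{(i)}_{\mathbf c(\mathbf i)}$. The word of $(\mathbf i,i)$ is obtained by appending the cell of this score to $\mathbf c(\mathbf i)$.

Call a level *clean* if all its scores lie in cores, and scores with the same $\mathbf i$ lie in different cells. While the previous levels are clean, distinct lists have distinct words, so the next scores are fresh independent uniforms. There are finitely many scores, and their number does not depend on $Q$. We can therefore couple them with the model so that they agree with it and all levels are clean, with probability tending to $1$ as $Q\to\infty$.

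On that event, $\mathbf c(\mathbf i)$ masks $\delta^{(i)}$ exactly when $i\in\mathbf i$. Recursion (7) then follows the greedy order until it reaches the floor or completes $d$ levels. It reaches the floor exactly when the next position exceeds $\eta$ or no scenario remains. If $\eta<1$, all subsequent $y_j^*$ equal $1$, and if $\eta=1$, they equal $0$. This proves the formula for $s_n$.

A new scenario is masked along this path with probability at most $d/Q$. Apart from masking, it is satisfied exactly when distinct uniform coordinates lie below the successive $y_j^*$, up to and including the floor level if there is one. The product of these $y_j^*$ is $1-\min\{\eta,U_{n,(d)}\}$. Taking $Q$ large completes the proof. ∎

We can now determine the worst case. Let $n_1\ge d$, and define

$$
\mathcal W=\sup\ \mathbb P\{V_{n_j}>\epsilon_j\text{ for some }j\},
$$

where the supremum is over all convex programs in $\mathbb R^d$ and all distributions. Put

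$$
\Sigma=\sum_j\left[B_{n_j}(\epsilon_j;d-1)-\frac{\binom{n_j}{d}}{\binom{n_{j+1}}{d}}\,B_{n_{j+1}}(\epsilon_j;d-1)\right], \tag{8}
$$

omitting the subtracted term at a last inspection.

**Theorem 4.** For every $d$, every inspection schedule and every non-increasing sequence of bounds:

(i) $\mathcal W\le\Sigma$.

(ii) If $\mathcal W\le\beta\le1/10$, then $\Sigma\le\lambda(\beta)\beta$.

In particular, $\mathcal W/\Sigma\to1$ uniformly as $\Sigma\to0$. Statement (ii) remains true if the supremum is restricted to non-degenerate programs with linear cost.

*Proof.* Let $Z_j\sim\mathrm{Beta}(d,n_j-d+1)$. Direct integration shows that the $j$-th term of (8) is

$$
\Sigma_j=\mathbb E[\theta_j(Z_j)\mathbf 1\{Z_j>\epsilon_j\}].
$$

(i) Let $D_j$ be the event that $V_{n_j}>\epsilon_j$ and that $x^*_{n_j}$ violates some scenario with index in $(n_j,n_{j+1}]$. A solution of positive risk almost surely meets a violated scenario eventually. Until then it remains the solution, and the bounds do not increase. So any failure implies some $D_j$, almost surely. The function $\theta_j(v)\mathbf 1\{v>\epsilon_j\}$ is non-decreasing, and Theorem 1 gives

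$$
\mathbb P(D_j)=\mathbb E[\theta_j(V_{n_j})\mathbf 1\{V_{n_j}>\epsilon_j\}]\le\Sigma_j .
$$

(ii) Apply Lemma 4 with $\eta=1$, and let $\tau\to0$ and then $T\to\infty$. This gives

$$
\mathbb P\{K_{n_j}(\epsilon_j)\le d-1\text{ for some }j\}\le\beta .
$$

Put $P_j=B_{n_j}(\epsilon_j;d-1)$. Then $P_j\le\beta$, and Lemma 3 gives $\sum_j\theta_j(\epsilon_j)P_j\le\lambda(\beta)\beta$.

It remains to compare $\Sigma_j$ with $\theta_j(\epsilon_j)P_j$. The tail of $Z_j$ is log-concave and equals $1$ at zero, so $\mathbb P\{Z_j>t\}\le P_j^{\,t/\epsilon_j}$ for $t\ge\epsilon_j$. Also $\theta_j(v)/v$ is non-increasing. Therefore

$$
\theta_j(\epsilon_j)P_j\le\Sigma_j\le\frac{\theta_j(\epsilon_j)}{\epsilon_j}\,\mathbb E[Z_j\mathbf 1\{Z_j>\epsilon_j\}]\le\theta_j(\epsilon_j)P_j\Big(1+\frac1{\log(1/P_j)}\Big). \tag{9}
$$

Summing over $j$ and enlarging the constant in $\lambda$ proves (ii). ∎

*Remark 4.* For one inspection, (8) is the exact bound of Theorem 1. For consecutive inspections, its terms are $\frac d{N+1}B_{N+1}(\epsilon_N;d)$, as announced in the introduction. Statement (ii) concerns the risk itself. It therefore limits every certificate, however it is computed from the data.

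The same construction limits sequential design for a prescribed risk $\epsilon\in(0,1)$. Call a stopping rule *$\beta$-safe* if, for every convex program in every dimension, it stops at a solution of risk above $\epsilon$ with probability at most $\beta$.

**Theorem 5.** Let $\beta\le1/10$. If the rule that stops at the first $n_j$ with $s_{n_j}\le k_j$ is $\beta$-safe, then

$$
\sum_j\theta_j(\epsilon)B_{n_j}(\epsilon;k_j)\le\lambda(\beta)\beta.
$$

In particular, let $n(k)\to\infty$ be non-decreasing. If stopping at the first $N\ge n(s_N)$ is $\beta$-safe, then

$$
\sum_{k\ge0}B_{n(k)}(\epsilon;k)\le\lambda(\beta)\beta . \tag{10}
$$

*Proof.* Use Lemma 4 with $d=T+1$, $\eta>\epsilon$ and $\tau<\eta-\epsilon$. On its coupling event, $V_n>\epsilon$ and $s_n=K_n(\eta)$ for all $n\le T$. The rule then errs whenever it stops by time $T$. Let $\tau\to0$, then $\eta\downarrow\epsilon$, and then $T\to\infty$. The hypothesis of Lemma 3 follows with $\epsilon_j=\epsilon$, which proves the first claim.

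For the second rule, every $N$ is an inspection time. The sum becomes $\sum_k\sum_{N\ge n(k)}\epsilon\,b_N(\epsilon;k)$, and (1) gives (10). ∎

We now show that Theorem 2 attains both limits. Assume that infinitely many $a_m$ are positive, and put

$$
n^*(k)=\min\{N:\ B_N(\epsilon;k)\le\beta\,w_N(\epsilon;k)\}. \tag{11}
$$

This schedule is finite and non-decreasing, with $n^*(k)>k$. By Theorem 2, stopping at the first $N\ge n^*(s_N)$ is $\beta$-safe, and the guarantee also holds for non-convex programs.

**Corollary 1.** Let $\beta'\le1/10$.

(i) Fix $k\ge1$. If the bounds $V_N\le\epsilon_N(k)$ hold simultaneously for all $N$ with confidence $1-\beta'$, for every convex program in $\mathbb R^k$, then

$$
\lambda(\beta')\beta'\ge\beta\Big(1-\beta-\sum_m\frac{k\,a_m}{m+1}\Big).
$$

(ii) If the schedule (11), or any earlier non-decreasing schedule tending to infinity, is $\beta'$-safe, then

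$$
\lambda(\beta')\beta'\ge\beta(1-\beta)(1-\epsilon).
$$

*Proof.* (i) Apply Theorem 4 to all $N$ with $\epsilon_N(k)<1$. Let $N(v)$ be the first $N$ with $\epsilon_N(k)<v$. By (1),

$$
\Sigma=\sum_N\int_{\epsilon_N(k)}^1k\,b_N(v;k)\,dv=\int_0^1\frac kv\,B_{N(v)}(v;k)\,dv .
$$

Since $v\le\epsilon_{N(v)-1}(k)$, we have $B_{N(v)}(v;k)\ge(1-v)\beta\,w_{N(v)-1}(v;k)$. Hence

$$
\Sigma\ge\beta\sum_{m\ge k}a_m\int_0^{\epsilon_m(k)}(1-v)\frac kv\,b_m(v;k)\,dv .
$$

The Beta density in the $m$-th integral has mean $k/(m+1)$. Its mass above $\epsilon_m(k)$ is $B_m(\epsilon_m(k);k-1)\le\beta$. So the integral is at least $1-\beta-k/(m+1)$. This expression is negative for $m<k$, so those terms may be added.

(ii) Since $\sum_kb_m(\epsilon;k)=1$, definition (11) gives $\sum_kB_{n^*(k)}(\epsilon;k)\le\beta$. In particular, $\sum_{k:\,n^*(k)\le m}b_m(\epsilon;k)\le\beta$ for each $m$. By (1) and the minimality of $n^*(k)$,

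$$
\sum_kB_{n^*(k)}(\epsilon;k)\ge(1-\epsilon)\beta\sum_ma_m\sum_{k:\,n^*(k)>m}b_m(\epsilon;k)\ge(1-\epsilon)\beta(1-\beta).
$$

An earlier schedule only increases the sum. Now apply (10). ∎

*Remark 5.* At a fixed sample size, a gap separates the a posteriori bounds from the limits available when the complexity is known [4], [9]. Under continuous inspection this gap closes. For small $\beta$ and weights concentrated on $m\gg k$, the bounds $\epsilon_N(k)$ use essentially the whole error budget for each $k$ separately. Knowing the complexity in advance would not allow a better confidence, beyond a factor $1+o(1)$ in $\beta$.

## IV. Case Studies on Inspection Policies

### A. Problem Setup

We evaluate the formulas analytically for several policies. We use the standard moderate deviation estimate

$$
\log B_N(v;k)=-(1+o(1))z^2/2,\qquad z=\frac{Nv-k}{\sqrt{Nv(1-v)}}, \tag{12}
$$

valid when $z\to\infty$ and $z=o(\sqrt{Nv(1-v)})$.

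For a posteriori bounds, we take

$$
a_m=\frac1{\log(m+e)}-\frac1{\log(m+1+e)}.
$$

These weights are decreasing and of order $1/(m\log^2m)$. By (1), $w_N(v;k)\ge(a_N/v)(1-B_N(v;k))$. Consequently,

$$
B_N(v;k)\le\min\{1/2,\ \beta a_N/(2v)\}\quad\Longrightarrow\quad B_N(v;k)\le\beta\,w_N(v;k). \tag{13}
$$

### B. Results and Discussions

*Repeated use of a fixed-sample bound.* Suppose that $B_N(\epsilon_N;d-1)=\beta_0$ and that this bound is consulted at every $N\in[N_0,T]$. By (9), $\Sigma$ is within a factor $1+1/\log(1/\beta_0)$ of

$$
\beta_0\Big(1+\sum_{N=N_0}^{T-1}\epsilon_N\Big).
$$

Since $\epsilon_N$ is at least of order $d/N$ for small $\beta_0$, the worst-case inflation is at least of order $d\log(T/N_0)$, as long as $\Sigma$ is small.

The aircraft controller in [9] has $d=18$ and $\beta_0=10^{-6}$, for which $N\epsilon_N<46$. Inspecting it at every $N$ from $500$ to $5000$ has failure probability below $1.2\times10^{-4}$. A union bound gives about $4.5\times10^{-3}$.

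*The price in high dimension.* Fix $\beta\le1/10$, and let $d\to\infty$ with $N_0/d\to\infty$. Consider the smallest $t$ for which every convex program in $\mathbb R^d$ satisfies $NV_N\le t$ throughout $[N_0,2N_0]$ with confidence $1-\beta$. For $t=d+c\sqrt{2d\log d}$, (8) and (12) give $\Sigma=d^{\,1-c^2+o(1)}$. Theorem 4 therefore yields

$$
t=d+(1+o(1))\sqrt{2d\log d}.
$$

A single inspection needs only $d+O(\sqrt d)$. Monitoring a binomial count of mean about $d$ over the same window also costs only $O(\sqrt d)$, by Kolmogorov's inequality. The extra factor arises because the decision itself changes.

*Infinite horizon.* For fixed $d$ and $\epsilon_N=c\log\log N/N$ with $c>1$, the series (8) converges. Applying Theorem 4(i) to its tails shows that every convex program satisfies

$$
\limsup_{N\to\infty}\frac{NV_N}{\log\log N}\le1\quad\text{almost surely}.
$$

Equality already occurs for the minimum of uniform variables [19].

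For arbitrary programs, (13) and the Chernoff bound give, with confidence $1-\beta$ and for all $N$ at once,

$$
NV_N\le s_N+C\big(\sqrt{s_N\Lambda_N}+\Lambda_N\big),\qquad\Lambda_N=\log\frac{(s_N+2)\log(N+3)}{\beta}.
$$

A union bound over fixed-sample certificates would have $\log N$ in place of $\log\log N$.

*Prescribed risk.* Fix $\epsilon$ and $\beta\le1/10$. By (12) and (13), the schedule (11) satisfies

$$
\epsilon\,n^*(k)\le k+(1+o(1))\sqrt{2(1-\epsilon)\,k\log k}\qquad(k\to\infty).
$$

The constant $2$ cannot be lowered. By (10), every safe schedule has $B_{n(k)}(\epsilon;k)\le1/k$ for infinitely many $k$. Along these $k$, (12) gives the reverse inequality.

For comparison, apply the same approximation to the sample sizes of [13], with $k\le d$ and $\log d=O(\log k)$. It gives $2\log d+\log k$ in place of $2\log k$. Schedule (11) removes the dependence on $d$ and attains the optimal constant.

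## V. Concluding Remarks

We have determined the worst-case probability that a repeatedly inspected convex scenario program is ever certified wrongly, up to a factor that tends to one at high confidence. A single a posteriori bound attains this limit without knowledge of the complexity. It also permits design and validation to alternate freely until a prescribed risk is reached. A random split gives a guarantee conditional on the solution and its complexity.

The upper bounds are explicit at every sample size. The constant in $\lambda(\beta)$ is large and has not been optimized, so the converse statements establish asymptotic sharpness and correct orders rather than numerical tightness at a given $\beta$. They concern design data only, and we do not claim that the validation weights $\pi_l$ are optimal. The extremal programs are also highly irregular. It remains open which structural conditions on a program remove the factor $\sqrt{\log d}$.
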